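\documentclass[a4paper,10pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rn}{\hat{\mathbb{R}}^n}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\crr}{cr}
\DeclareMathOperator{\landau}{O}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\id}{id}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\title{Curves of Arbitrary Smoothness from Cross-Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from the point-insertion-rule behind the discrete curvature of
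M\"uller and Vaxman, we construct M\"obius invariant interpolatory
subdivision schemes of arbitrary smoothness. In every dimension, our
$2m$-point scheme refines each polygon on which that rule is defined to a
regular curve with the H\"older regularity of the linear
Dubuc--Deslauriers scheme. No assumption on the density or the spacing of
the vertices is needed. The scheme reproduces circles and spheres and has
approximation order $2m$. The original four-point rule always yields a
regular curve with derivative in the Zygmund class, but in the plane its
curvature is unbounded except along circles and loxodromes. Six points
give continuous curvature and eight give continuous torsion.
\end{abstract}

\maketitle

\section{Introduction}

Passing a smooth curve through given points is a basic step in geometric
modelling, computer graphics and architectural design. Interpolatory
subdivision achieves this by repeatedly inserting a new point into each
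edge of a polygon. The linear $2m$-point schemes of Dubuc and
Deslauriers~\cite{dd} reach any order of differentiability as $m$ grows.
However, they do not reproduce circles, and on unevenly spaced data the
derivative of the limit can vanish, so that a smooth parametrization may
trace a cusp. This has led to \emph{geometric} schemes, whose new points
are constructed from lengths, angles or circles~\cite{dfh,dh,sd}.

Such schemes are nonlinear, and much less is known about their limits.
Results that are not restricted to dense data concern
continuity~\cite{dfh}, tangent continuity in the plane~\cite{dh}, or
$C^1$ limits for monotone real data~\cite{fbcr}. Ewald, Reif and
Sabin~\cite{ers} obtain $C^{1,\alpha}$ limits, and for some schemes
$C^{2,\alpha}$ limits, once the polygon is close to a uniformly sampled
line. This condition has to be verified for the data at hand. Curvature
continuity of several schemes rests on experiments, see the discussion
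in~\cite{ib}. Ugail~\cite{ugail} has recently proved it for a planar
six-point scheme and sufficiently dense data. Among the schemes that
refine points and reproduce circles from unevenly spaced samples, we know
of none that has been proved to give continuous curvature without such a
restriction, and of none that has been proved to give $C^3$ curves.

Discrete differential geometry suggests asking for more symmetry, since
circles are objects of M\"obius geometry. Vaxman, M\"uller and
Weber~\cite{vmw} make subdivision M\"obius invariant by moving the data
into a canonical position, subdividing linearly, and moving back. Their
four-point rule for curves involves the square root of a cross-ratio.
From this rule M\"uller and Vaxman~\cite{mv} derive a discrete curvature
circle, Frenet frame and torsion, which they justify by sampling a given
smooth curve. This leaves the converse question: do cross-ratios build a
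smooth curve out of a given polygon?

In this paper we answer this question for every order of smoothness. Our
main result, Theorem~\ref{thm:main}, provides for each $m\ge2$ a
stationary, M\"obius invariant $2m$-point scheme on the sphere
$\R^n\cup\{\infty\}$. Its limit curves are regular, and of class
$C^\sigma$ for every $\sigma$ below the H\"older exponent of the linear
$2m$-point scheme. This holds for \emph{every} polygon without the
coincident points and concyclic zigzags that are already excluded
in~\cite{mv}. The approximation order is $2m$
(Theorem~\ref{thm:approx}). For $m=2$ the scheme is the rule
of~\cite{mv,vmw}, whose sharp regularity we determine in
Theorem~\ref{thm:four}. It turns out that four points cannot give bounded
curvature, whereas six points give continuous curvature.

The key observation is that, in the plane, one refinement step acts on the
square roots of the cross-ratios by a holomorphic map. The Schwarz lemma
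then gives a contraction on the whole space of polygons, and a symmetry
argument extends it to all dimensions (Theorem~\ref{thm:contraction}). We
show that a correction of higher order can be switched on without
destroying the decay. The remaining, local part of the analysis adapts
known ideas: a measure of distortion as in~\cite{ers}, comparison with a
linear scheme as for manifold-valued data~\cite{grohs,wd,xy}, and
interpolating wavelets~\cite{donoho}.

After the preliminaries (Sec.~\ref{sec:prel}) we study the distortion of
discrete curves under refinement (Sec.~\ref{sec:distortion}). The main
theorems are proved in Section~\ref{sec:smooth}, and
Section~\ref{sec:four} returns to the four-point rule.
Section~\ref{sec:geometric} collects geometric properties, including the
convergence of discrete curvature and torsion. Our general scheme contains
a small threshold that we do not compute. In Section~\ref{sec:explicit} we
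therefore give fully explicit schemes of class $C^2$, $C^3$ and $C^4$.

\section{Preliminaries}
\label{sec:prel}

\subsection{M\"obius geometry}

Let $n\ge2$, let $\Rn=\R^n\cup\{\infty\}$ carry the smooth structure of
the sphere, and fix a unit vector $e\in\R^n$. The M\"obius group is
generated by the reflections in spheres and hyperplanes, see~\cite{beardon}.
Its elements that fix $\infty$ are the similarities, and its infinitesimal
generators are polynomial vector fields of degree at most two. We identify
any two-dimensional subspace containing $e$ with $\C$ in such a way that
$e=1$. M\"obius transformations of this plane extend to $\Rn$.

For $v\in\R^n$ the M\"obius transformation
\[
 K_v(x)=\frac{x-|x|^2v}{1-2\la x,v\ra+|x|^2|v|^2}
\]
fixes $0$, sends $v/|v|^2$ to $\infty$, and has inverse $K_{-v}$. On
bounded sets we have, as $v\to0$,
\begin{equation}
\label{eq:K}
\begin{gathered}
 K_v(x)=x+2\la x,v\ra x-|x|^2v+\landau(|v|^2),\\
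 DK_v=\id+\landau(|v|),\qquad D^lK_v=\landau(|v|^{l-1})\quad(l\ge1).
\end{gathered}
\end{equation}
The last estimate follows from $K_v(x)=|v|^{-1}K_{v/|v|}(|v|x)$.

\subsection{Cross-ratio}

For complex numbers we write
$\crr(a,b,c,d)=\frac{(a-b)(c-d)}{(b-c)(d-a)}$. In higher dimensions we use
the following substitute. A \emph{chart} of three distinct points
$(a,b,c)$ is a M\"obius transformation $M$ with
\[
 M(a)=e,\qquad M(b)=\infty,\qquad M(c)=0 .
\]
Two charts differ by an orthogonal map fixing $e$, and locally a chart can
be chosen to depend smoothly on the triple. If $n=2$ and $M$ preserves
orientation, then $M(d)=1/\crr(c,a,b,d)$.

We call $(a,b,c,d)$ \emph{admissible} if $a,b,c$ are distinct and $M(d)$
lies in $\R^n\setminus\R_{\le0}\,e$. Equivalently, $a,b,c$ are distinct,
$b,c,d$ are distinct, and the points do not form a \emph{zigzag}, that is,
a concyclic quadruple in which $b,c$ separate $a$ from $d$.

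\subsection{Discrete curves}
\label{subsec:curves}

A \emph{discrete curve} is a map $\gamma:\Z\to\Rn$, with closed polygons as
the periodic case. It is \emph{admissible} if all quadruples of consecutive
vertices are. A \emph{$2m$-point scheme} with rule $F$ produces from
$\gamma^0=\gamma$ the refinements
\[
 \gamma^{k+1}_{2i}=\gamma^k_i,\qquad
 \gamma^{k+1}_{2i+1}=F(\gamma^k_{i-m+1},\dots,\gamma^k_{i+m}).
\]
The arguments of $F$ form the \emph{stencil}. The rule is \emph{M\"obius
invariant} if it commutes with M\"obius transformations, and
\emph{symmetric} if it is unchanged when the stencil is reversed. The
scheme \emph{converges} if there is a continuous curve
$\gamma^\infty:\R\to\Rn$ with $\gamma^\infty(2^{-k}i)=\gamma^k_i$ for all
$i,k$. A curve is \emph{regular} if it is $C^1$ with nowhere vanishing
derivative. It may pass through $\infty$.

The \emph{window} $W^k_i=(\gamma^k_{i-2m},\dots,\gamma^k_{i+2m})$
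determines its two \emph{children} $W^{k+1}_{2i}$ and $W^{k+1}_{2i+1}$.
In each step the range of determined vertices loses $m-1$ edges at either
end. Hence $W^k_i$ determines all later vertices whose parameter lies in
$2^{-k}[i-2,i+2]$.

\subsection{Linear subdivision}

Let $\Delta x_j=x_{j+1}-x_j$. We denote by $L_mx$ the value at $\frac12$ of
the polynomial of degree less than $2m$ that interpolates
$x_{1-m},\dots,x_m$. By Bessel's interpolation formula,
\begin{equation}
\label{eq:bessel}
 L_mx=\sum_{l=0}^{m-1}\frac{(-1)^l}{16^l}\binom{2l}{l}
 \frac{\Delta^{2l}x_{-l}+\Delta^{2l}x_{1-l}}{2}.
\end{equation}
The scheme with rule $L_m$ is the Dubuc--Deslauriers scheme $S_m$. We use
the following facts about it~\cite{daubechies,dd,fm}. There is a compactly
supported continuous function $\phi$ such that
$I_hx(t)=\sum_jx_j\phi(t/h-j)$ satisfies
\[
 I_hx(jh)=x_j,\qquad I_hx=I_{h/2}S_mx,\qquad I_h1=1 .
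\]
The exponent $\alpha_m=\sup\{\sigma\mid\phi\in C^\sigma\}$ is at most $2m$
and grows linearly with $m$. Its first values are
\[
 \alpha_2=2,\qquad\alpha_3\approx2.83,\qquad\alpha_4\approx3.55,
 \qquad\alpha_5\approx4.19 .
\]
For non-integer $\sigma$ we write $\nu=\lfloor\sigma\rfloor$ and denote by
$[u]_\sigma$ the H\"older seminorm of $u^{(\nu)}$ with exponent
$\sigma-\nu$.

\section{Distortion of Discrete Curves}
\label{sec:distortion}

\subsection{Point-insertion-rule with four points}

On $\R^n\setminus\R_{\le0}\,e$ we have the smooth map
\[
 \sqrt X=\sqrt{|X|}\,\frac{X+|X|e}{\bigl|X+|X|e\bigr|},
\]
which is the principal square root in any plane containing $e$ and $X$. We
also put
\[
 \rho(X)=\frac{|2X-e|}{|2X+e|},
\]
with $\rho(\infty)=1$. Then $\rho(X)<1$ means $\la X,e\ra>0$. For $r<1$ the
set $\{\rho\le r\}$ is a closed ball with center on $\R e$.

\begin{defn}
Let $(a,b,c,d)$ be admissible, let $M$ be a chart of $(a,b,c)$, and let
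$w=\sqrt{M(d)}$. The \emph{inserted point}, the \emph{pole} and the
\emph{distortion} of the quadruple are
\[
 f=M^{-1}(-w),\qquad p=M^{-1}(w),\qquad \rho(a,b,c,d)=\rho(w)<1 .
\]
\end{defn}

These notions do not depend on the chart and are M\"obius invariant. In
the plane, $\crr(c,a,b,f)=-\sqrt{\crr(c,a,b,d)}$, so $f$ is the point
$p_{bc}$ of~\cite[Sec.~3.1]{mv}, and $p$ is the point called $p_{da}$
there. The distortion vanishes exactly for the M\"obius images of
$(0,e,2e,3e)$. This quadruple has $f=\frac32e$ and $p=\infty$. The first
statement of the next lemma goes back to~\cite[Sec.~6]{mv}.

\begin{lem}
\label{lem:parallelogram}
Every admissible quadruple can be moved by a M\"obius transformation to a
position with $p=\infty$, $f=0$, $b=-c$ and $a=-d$. Reversing the quadruple
does not change $f$, $p$ or $\rho$. Moreover, $f$ is the only continuous,
symmetric, M\"obius invariant rule on admissible quadruples that inserts
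$\frac32e$ into $(0,e,2e,3e)$.
\end{lem}

\begin{proof}
In a chart the quadruple is $(1,\infty,0,w^2)\subset\C\cup\{\infty\}$, and
$z\mapsto(z+w)/(z-w)$ moves it to the stated position. There the map
$x\mapsto-x$ reverses the quadruple, and its only fixed points are $f$ and
$p$. This proves the second statement. It also shows that any symmetric
invariant rule inserts $f$ or $p$. Since $f\ne p$ and the admissible
quadruples form a connected set, the last statement follows.
\end{proof}

\subsection{Contraction of the distortion}

We need to allow inserted points other than $f$. Let $a,b,c$ be consecutive
vertices and let $y$ be any point inserted into the edge $bc$. The
\emph{offset of $y$ at $b$} is the vector $A=-M(y)$, where $M$ is a chart
of $(a,b,c)$. Its \emph{distortion} $\rho(A)$ does not depend on the chart.
For a point inserted into $ab$ we define the offset at $b$ by reversing the
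order. Each inserted point thus has two offsets, one at either end of its
edge. By Lemma~\ref{lem:parallelogram}, both offsets of $f(a,b,c,d)$ have
distortion $\rho(a,b,c,d)$.

\begin{thm}
\label{thm:contraction}
Let $a,b,c\in\Rn$ be distinct. Let $x$ be inserted into $ab$ and $y$ into
$bc$, and suppose that their offsets at $b$ have distortion at most $r<1$.
Then $(x,b,y,c)$ and $(a,x,b,y)$ are admissible, with distortion at most
\[
 \psi(r)=r\,\frac{1+2r}{2+r}.
\]
\end{thm}

\begin{proof}
By symmetry it suffices to treat the first quadruple. If $M$ is a chart of
$(a,b,c)$, then $e-M$ is a chart of $(c,b,a)$. We may therefore assume
\[
 (x,b,y,c)=(e+B,\ \infty,\ -A,\ 0)
\]
with $A,B$ in the ball $D=\{\rho\le r\}$. A translation turns this into
$(S,\infty,0,A)$, where $S=e+A+B$. So admissibility and distortion depend
only on $|A|$, $|S|$ and the angle between $A$ and $S$.

We first reduce to the plane. Identify a plane containing $e$ and $A$ with
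$\C$. The point $S$ lies in the ball $e+A+D$, whose center lies in $\C$.
Rotate $S$ about the line $\R A$ into $\C$, towards the side of this line
that contains the center. This does not increase the distance to the
center, and it preserves $|S|$ and the angle. Hence we may assume $B\in\C$.

Now $A$ and $S$ lie in the right half-plane $H$, so $A/S\notin\R_{\le0}$.
The quadruple is thus admissible, and its number $w$ is
\begin{equation}
\label{eq:g}
 g(A,B)=\sqrt{\frac{A}{1+A+B}} .
\end{equation}
The map $g:H\times H\to H$ is holomorphic. At $(\frac12,\frac12)$ it has
the value $\frac12$ and the partial derivatives $\frac38$ and $-\frac18$.
In the coordinate $\zeta=(2w-1)/(2w+1)$, which satisfies $|\zeta|=\rho(w)$,
it becomes a map $G$ from the bidisc to the unit disc with $G(0,0)=0$ and
the same partial derivatives.

Let $\zeta_1,\zeta_2$ correspond to $A,B$, and assume $r>0$, the case $r=0$
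being clear. By the Schwarz lemma,
\[
 u(z)=G(z\zeta_1/r,\,z\zeta_2/r)/z
\]
is holomorphic on the unit disc with $|u|\le1$. Also
$|u(0)|\le\frac38+\frac18=\frac12$. The Schwarz--Pick lemma gives
$|u(r)|\le(r+\frac12)/(1+\frac r2)$, which is the claim.
\end{proof}

The function $\psi$ is increasing and $\psi(r)<r$ on $(0,1)$, so its
iterates tend to $0$. They decay geometrically, and then
$\psi(r)=\frac r2\bigl(1+\frac{3r}{2+r}\bigr)$ improves the rate to
$\landau(2^{-k})$. Every quadruple of a refined curve has one of the two
forms in Theorem~\ref{thm:contraction}. We obtain:

\begin{cor}
\label{cor:decay}
The rule $f$ preserves admissibility. On every bounded parameter interval
the distortions of $\gamma^k$ are $\landau(2^{-k})$. This holds uniformly on
$\R$ if the distortions of $\gamma$ are bounded away from $1$.
\end{cor}

\subsection{Curves of small distortion}

\begin{lem}
\label{lem:normalize}
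Let $x_0,\dots,x_N$ be admissible with all distortions at most $\eps$. If
$\eps$ is small, there is a M\"obius transformation $M$ with
$M(x_j)=je+\landau(\eps)$ for all $j$. The constants depend only on $N$ and
$n$.
\end{lem}

\begin{proof}
Send $x_0,x_1,x_2$ to $0,e,2e$ and use induction. If $x_j,x_{j+1},x_{j+2}$
are within $\landau(\eps)$ of their targets, they have a chart within
$\landau(\eps)$ of a chart of the targets. The first chart maps $x_{j+3}$
to $\frac14e+\landau(\eps)$, and the second maps $(j+3)e$ to $\frac14e$.
\end{proof}

\begin{lem}
\label{lem:linearize}
Let $x_j=je+y_j$ for $-1\le j\le2$ and $z=\frac12e+y_*$, where
$|y_j|,|y_*|\le\eps$. Let $q$ be the quadratic polynomial that interpolates
$y_{-1},y_0,y_1$. For small $\eps$ the quadruple is admissible, and
\begin{enumerate}
\item its distortion is $\frac18|\Delta^3y_{-1}|+\landau(\eps^2)$,
\item the offset of $z$ at $x_0$ has distortion
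 $2|y_*-q(\frac12)|+\landau(\eps^2)$,
\item its pole satisfies $1/|p|=\landau(\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
Admissibility is an open condition. The pole depends smoothly on the
quadruple and is $\infty$ for $y=0$, which gives (iii).

There is a M\"obius transformation $M$ within $\landau(\eps)$ of the
identity that maps $x_{-1},x_0,x_1$ to $-e,0,e$. On bounded sets
$M=\id+V+\landau(\eps^2)$, where $V=\landau(\eps)$ is a polynomial vector
field of degree at most two. Comparing values at $t=-1,0,1$ gives
$V(te)=-q(t)+\landau(\eps^2)$. Hence
\[
 M(x_2)=2e+\Delta^3y_{-1}+\landau(\eps^2),\qquad
 M(z)=\tfrac12e+y_*-q(\tfrac12)+\landau(\eps^2).
\]
Each of these points lies in a plane with $e$, where
$M_0(\zeta)=(\zeta-1)/(2\zeta)$ is a chart of $(-1,0,1)$. Now (i) and (ii)
follow from
\[
 \sqrt{M_0(2+\delta)}=\tfrac12+\tfrac\delta8+\landau(\delta^2),\qquad
 -M_0(\tfrac12+\delta)=\tfrac12-2\delta+\landau(\delta^2),
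\]
and $\rho(\frac12+\delta)=|\delta|+\landau(|\delta|^2)$.
\end{proof}

\section{Smooth Limit Curves}
\label{sec:smooth}

\subsection{Point-insertion-rule with $2m$ points}

Fix $m\ge2$ and consider an admissible stencil $x=(x_{1-m},\dots,x_m)$. Let
$R$ be the largest distortion of its $2m-3$ quadruples, and let $f$ and $p$
belong to the central quadruple $(x_{-1},x_0,x_1,x_2)$. Following the
principle of~\cite{vmw}, we subdivide linearly in a canonical position.
Choose a M\"obius transformation $M$ with $M(p)=\infty$ and put
\[
 F^\lambda(x)=M^{-1}\Bigl((1-\lambda)\,\frac{M(x_0)+M(x_1)}2
 +\lambda\,L_m(Mx)\Bigr),\qquad0\le\lambda\le1 .
\]
Two choices of $M$ differ by a similarity. So $F^\lambda$ does not depend
on $M$, and it is symmetric and M\"obius invariant. By
Lemma~\ref{lem:parallelogram} we have $F^0=f$. For $\lambda>0$ the formula
requires that no $x_j$ equals $p$. By Lemmas~\ref{lem:normalize}
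and~\ref{lem:linearize}(iii) this holds when $R$ is small. In that case
Lemma~\ref{lem:parallelogram} also shows that
$\frac12(M(x_0)+M(x_1))=L_2(Mx)$.

\begin{defn}
For a small number $\eta\in(0,1)$ let
\[
 \lambda(R)=\begin{cases}
 1,&R\le\eta^2,\\
 \dfrac{\log R}{\log\eta}-1,&\eta^2\le R\le\eta,\\
 0,&R\ge\eta .
 \end{cases}
\]
The \emph{M\"obius $2m$-point scheme} $\MM_m$ inserts the point
$F^{\lambda(R)}(x)$.
\end{defn}

The rule is the same at all edges and all levels. The scheme $\MM_2$
inserts $f$, whatever the value of $\eta$.

\begin{thm}
\label{thm:main}
Let $m,n\ge2$, and let $\eta$ be sufficiently small, depending only on $m$
and $n$. Then for every admissible discrete curve $\gamma:\Z\to\Rn$, all
refinements under $\MM_m$ are admissible and the scheme converges. The
limit $\gamma^\infty$ is a regular curve, and it is locally of class
$C^\sigma$ for every $\sigma<\alpha_m$.
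\end{thm}

Since $\alpha_m\to\infty$, every finite order of smoothness is attained.
For sampled curves we have the following quantitative statement.

\begin{thm}
\label{thm:approx}
Let $s\in C^{2m}(\R,\R^n)$ have bounded derivatives of orders $1,\dots,2m$,
and let $\inf|s'|>0$. Let $\sigma\in(1,\alpha_m)$ be non-integer. Then there
are $h_*,B>0$ with the following property. If $h\le h_*$ and
$|\gamma_j-s(jh)|\le h^{2m}$ for all $j$, then all refinements under
$\MM_m$ are admissible, the scheme converges, and
$E(t)=\gamma^\infty(t/h)-s(t)$ satisfies
\begin{equation}
\label{eq:approx}
 \|E^{(l)}\|_\infty\le Bh^{2m-l}\quad(0\le l\le\nu),\qquad
 [E]_\sigma\le Bh^{2m-\sigma}.
\end{equation}
\end{thm}

We prove Theorem~\ref{thm:approx} first. Afterwards we show that every
admissible curve eventually satisfies its hypothesis, locally and up to a
M\"obius transformation.

\subsection{Sampled curves}

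We write $h_k=2^{-k}h$. Two lemmas are needed. The first is a standard
estimate for interpolating wavelets, cf.~\cite{donoho}.

\begin{lem}
\label{lem:wavelet}
Let $\sigma\in(1,\alpha_m)$ be non-integer, and let $\delta^k$ be sequences
with $\|\delta^k\|_\infty\le Dh_k^\sigma$. Then
$u=\sum_{k\ge0}I_{h_k}\delta^k$ satisfies
$\|u^{(l)}\|_\infty\le CDh^{\sigma-l}$ for $l\le\nu$ and
$[u]_\sigma\le CD$, where $C$ depends only on $m$ and $\sigma$.
\end{lem}

\begin{proof}
The $l$-th derivative of the $k$-th term is at most $CDh_k^{\sigma-l}$.
Choose $\sigma'$ with $\sigma<\sigma'<\min(\alpha_m,\nu+1)$. Over a distance
$\tau$, the $\nu$-th derivative of that term changes by at most
$CDh_k^{\sigma-\nu}\min(1,(\tau/h_k)^{\sigma'-\nu})$. Summing separately over
$h_k\le\tau$ and $h_k>\tau$ gives $CD\tau^{\sigma-\nu}$.
\end{proof}

The second lemma compares $\MM_m$ with the linear rule. Its point is the
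small factor $h+H$.

\begin{lem}
\label{lem:detail}
Let $s$ and $\sigma$ be as in Theorem~\ref{thm:approx}, and let
$E:\R\to\R^n$. Suppose that $h$, $H=[E]_\sigma$ and $\|E^{(l)}\|_\infty$ for
$1\le l\le\nu$ are sufficiently small. Put $t_j=t+(j-\frac12)h$. Then the
stencil $x_j=s(t_j)+E(t_j)$ is admissible, and the point $y$ inserted by
$\MM_m$ satisfies
\[
 \bigl|y-s(t)-L_m\bigl(E(t_j)\bigr)_j\bigr|
 \le C\bigl(h^{2m}+(h+H)Hh^\sigma\bigr).
\]
The constant $C$ and the smallness condition do not depend on $t$ or $E$.
\end{lem}

\begin{proof}
Translate so that $s(t)+E(t)=0$. Let $T$ be the Taylor polynomial of $E$ at
$t$ of degree $\nu$, and put $P(\tau)=(s+T)(t+h\tau)/h$. The rescaled
stencil is
\[
 X_j=x_j/h=P(j-\tfrac12)+Z_j,\qquad
 Z_j=\landau(\omega),\quad\omega=Hh^{\sigma-1}.
\]
Here $P(0)=0$, the length $|P'(0)|$ lies between two positive constants,
and $P^{(l)}=\landau(h^{l-1})$ on $[-m,m]$ for $1\le l\le2m$. With
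$\theta=h+\omega$ we get $X_j=(j-\frac12)P'(0)+\landau(\theta)$. By
Lemma~\ref{lem:linearize} the stencil is admissible, $R=\landau(\theta)$,
and $v=p/|p|^2=\landau(\theta)$, where $v=0$ if $p=\infty$. In particular
$\lambda(R)=1$, and so
\[
 y/h=K_{-v}\bigl(L_m(K_vX)\bigr).
\]

Each term in the chain rule for $(K_v\circ P)^{(2m)}$ consists of a
derivative $D^jK_v$ applied to $P^{(l_1)},\dots,P^{(l_j)}$ with
$\sum l_i=2m$. By~\eqref{eq:K} it is of order
$\theta^{j-1}\theta^{2m-j}=\theta^{2m-1}$. Since $L_m$ is exact for
polynomials of degree less than $2m$ and $K_v(P(0))=0$, applying $L_m$ to
the samples of $K_v\circ P$ gives $\landau(\theta^{2m-1})$. Again
by~\eqref{eq:K},
\[
 K_v(X_j)=K_v\bigl(P(j-\tfrac12)\bigr)+Z_j+\landau(\theta\omega).
\]
Therefore $L_m(K_vX)=L_mZ+\landau(\theta^{2m-1}+\theta\omega)$. As
$K_{-v}(z)=z+\landau(\theta|z|)$, the same expansion holds for $y/h$. On the
other hand, $L_mX=L_mZ+\landau(h^{2m-1})$. Using
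$\theta^{2m-1}\le C(h^{2m-1}+\theta\omega)$ and $\theta\le h+H$, we obtain
\[
 |y-L_mx|\le Ch\,(h^{2m-1}+\theta\omega)
 \le C\bigl(h^{2m}+(h+H)Hh^\sigma\bigr).
\]
Finally, $L_m$ applied to the samples of $s$ gives $s(t)+\landau(h^{2m})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $z^k_j=\gamma^k_j-s(jh_k)$ and $E_k=I_{h_k}z^k$. Then $\gamma^k$ samples
$s+E_k$, and
\[
 E_k=\sum_{l=0}^kI_{h_l}\delta^l,\qquad
 \delta^0=z^0,\quad\delta^{l+1}=z^{l+1}-S_mz^l .
\]
The even entries of $\delta^{l+1}$ vanish, and its odd entries are the
quantities estimated in Lemma~\ref{lem:detail}. Let $C_0\ge1$ be the
constant of that lemma. We show by induction that $\gamma^k$ is defined and
\begin{equation}
\label{eq:induction}
 \|\delta^k\|_\infty\le2^{\sigma+1}C_0\,h^{2m-\sigma}h_k^\sigma .
\end{equation}
For $k=0$ this follows from the hypothesis. Suppose it holds up to level
$k$. By Lemma~\ref{lem:wavelet}, $E_k$ satisfies~\eqref{eq:approx} with a
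constant $B$ that is independent of $k$ and $h$. Since $\sigma<2m$, we can
choose $h_*$ so small that Lemma~\ref{lem:detail} applies to $E_k$ with step
$h_k$, and that $(h+Bh^{2m-\sigma})B\le1$. Then $\gamma^k$ is admissible and
\[
 \|\delta^{k+1}\|_\infty\le C_0\bigl(h_k^{2m}+h^{2m-\sigma}h_k^\sigma\bigr)
 \le2C_0\,h^{2m-\sigma}h_k^\sigma ,
\]
which is~\eqref{eq:induction} at level $k+1$.

It follows that $E_k$ converges uniformly to a function $E$
satisfying~\eqref{eq:approx}. Later terms of the series vanish on the grid
$h_k\Z$. Hence $(s+E)(jh_k)=\gamma^k_j$ for all $j$ and $k$.
\end{proof}

\subsection{Arbitrary curves}

Theorem~\ref{thm:contraction} will bring the distortion down to the order
of $\eta$. We then have to cross the range from $\eta$ to $\eta^2$, in which
neighboring edges use different values of $\lambda$. Here we measure the
distortion in the $\ell^2$-norm. We prepare this step with two lemmas. Put
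$L^\lambda=(1-\lambda)L_2+\lambda L_m$, and let $S^\lambda$ be the linear
scheme with this rule.

\begin{lem}
\label{lem:proximity}
If $|x_j-je|\le\eps$ for $1-m\le j\le m$ and $\eps$ is small, then
$F^\lambda(x)=L^\lambda x+\landau(\eps^2)$, uniformly in $\lambda\in[0,1]$.
\end{lem}

\begin{proof}
We may use $M=K_v$ with $v=p/|p|^2$, and $v=\landau(\eps)$ by
Lemma~\ref{lem:linearize}(iii). With $Q=2\la e,v\ra e-v$,
Equation~\eqref{eq:K} gives $K_v(x_j)=x_j+j^2Q+\landau(\eps^2)$. As
$L^\lambda$ is exact for quadratic polynomials,
$L^\lambda(K_vx)=L^\lambda x+\frac14Q+\landau(\eps^2)$. This point is
$\frac12e+\landau(\eps)$, so $K_{-v}$ subtracts $\frac14Q+\landau(\eps^2)$
from it.
\end{proof}

\begin{lem}
\label{lem:l2}
There is $\kappa=\kappa(m)<1$ such that
$\|2\Delta^3S^\lambda y\|_2\le\kappa\|\Delta^3y\|_2$ for all
$\lambda\in[0,1]$ and all sequences $y$ for which $\Delta^3y$ has finite
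support.
\end{lem}

\begin{proof}
By convexity it suffices to treat $S_m$ for each $m\ge2$. Let $\xi$ be the
frequency variable, $u=\cos^2\frac\xi2$ and $c=\cos\xi=2u-1$.
By~\eqref{eq:bessel} the symbol of $S_m$ is $2a(u)$, where
\[
 a(u)=\frac12+\frac c2\sum_{l=0}^{m-1}\binom{2l}{l}\frac{(1-c^2)^l}{4^l}.
\]
The sum is a partial sum of a series with nonnegative terms and value
$1/|c|$. Consequently
\[
 a(u)+a(1-u)=1,\qquad
 0<a(u)\le u^2(3-2u)\quad\text{for }0<u\le\tfrac12,
\]
where the upper bound is the case $m=2$. The symbol is divisible by
$(1+\exp(i\xi))^3$. So $2\Delta^3S_m=T\Delta^3$ for a subdivision operator
$T$ whose symbol has modulus $4a(u)/|2\cos\frac\xi2|^3$. Parseval's identity
gives
\[
 \|T\|_2^2=\frac18\max_{0\le u\le1/2}
 \Bigl(\frac{a(u)^2}{u^3}+\frac{a(1-u)^2}{(1-u)^3}\Bigr).
\]
For $u\le\frac13$ the bracket is at most $9u+\frac{27}8<8$. For
$\frac13\le u\le\frac12$ we have $a(u)<8u^3$ and $a(1-u)\le8(1-u)^3$, so the
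bracket is less than $8a(u)+8a(1-u)=8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t\in\R$ and consider the windows $W^k_i$ with $i=\lfloor2^kt\rfloor$.
Each of them is a child of the preceding one. Let $r_k$ be the maximum and
$\eps_k$ the $\ell^2$-norm of the distortions of the $4m-2$ quadruples in
the $k$-th window. In the first two steps all constants depend only on $m$
and $n$, and not on $\eta$.

\emph{Step 1: reaching the order of $\eta$.}
If a stencil has $\lambda(R)>0$, then $R<\eta$. By
Lemmas~\ref{lem:normalize}, \ref{lem:proximity} and~\ref{lem:linearize}(ii),
both offsets of its inserted point have distortion at most $C_1\eta$. All
other stencils insert $f$, whose offsets have the distortion of the central
quadruple. Take $\eta<1/C_1$. Theorem~\ref{thm:contraction} shows that all
refinements are admissible and that
\[
 r_{k+1}\le\psi\bigl(\max(r_k,C_1\eta)\bigr).
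\]
Hence $r_k\le C_1\eta$ for all large $k$.

\emph{Step 2: decay to zero.}
Take such a $k$ and write $\eps=\eps_k\le2\sqrt m\,C_1\eta$. If $\eps=0$,
then $\eps_{k+1}=0$, so assume $\eps>0$. By Lemma~\ref{lem:normalize} we may
suppose that the window is $x_j=je+y_j$, $|j|\le2m$, with
$y_j=\landau(\eps)$. Extend $y$ to $\Z$ so that all further third
differences vanish. Lemma~\ref{lem:linearize}(i) gives
\[
 \tfrac18\|\Delta^3y\|_2=\eps+\landau(\eps^2).
\]

We compare the rule on the whole window with the single linear rule
$L^{\bar\lambda}$, where $\bar\lambda=\lambda(\eps)$. Consider a stencil in
the window, with largest distortion $R\le\eps$. The functional $L_m-L_2$
vanishes on quadratic polynomials, so it is a combination of the third
differences of the stencil. By Lemma~\ref{lem:linearize}(i) its value is
$\landau(R+\eps^2)$. Moreover,
\[
 |\lambda(R)-\bar\lambda|\,R\le\frac{R\log(\eps/R)}{|\log\eta|}
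 \le\frac{\eps}{|\log\eta|}.
\]
By Lemma~\ref{lem:proximity}, the inserted point therefore differs from the
value of $L^{\bar\lambda}$ by $\landau(\eps^2+\eps/|\log\eta|)$. After
scaling by $2$, the next window thus consists of points $je+y'_j$ with
\[
 y'_j=2(S^{\bar\lambda}y)_j+\landau\bigl(\eps^2+\eps/|\log\eta|\bigr)
 =\landau(\eps).
\]
Lemmas~\ref{lem:linearize}(i) and~\ref{lem:l2} now yield
\[
 \eps_{k+1}\le\Bigl(\kappa+C\eta+\frac{C}{|\log\eta|}\Bigr)\eps_k .
\]
We fix $\eta$ so small that this factor is less than $1$. Then $r_k\to0$.

\emph{Step 3: the limit curve.}
Let $\sigma\in(1,\alpha_m)$ be non-integer. Choose $h$ so small that
Theorem~\ref{thm:approx} applies to the line $s(\tau)=\tau e$ and that
$Bh^{2m-1}\le\frac12$. For large $k$, Lemma~\ref{lem:normalize} followed by a
scaling gives a M\"obius transformation $M$ with
\[
 |M(\gamma^k_{i+j})-jhe|<h^{2m}\qquad(|j|\le2m).
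\]
Extend this window by the points $jhe$, $|j|>2m$. By
Theorem~\ref{thm:approx} the extended curve has a limit $g=s+E$ of class
$C^\sigma$ with $|g'|\ge\frac12$. By M\"obius invariance and locality
(Sec.~\ref{subsec:curves}), the curve $M^{-1}\circ g$, affinely
reparametrized, passes through all refinements of $\gamma$ on the interval
$2^{-k}[i-2,i+2]$. This interval is a neighborhood of $t$. The local curves
obtained for different $t$ and $\sigma$ agree at the dyadic points of their
overlaps, so they define $\gamma^\infty$.
\end{proof}

\section{Regularity of the Four-Point Scheme}
\label{sec:four}

For $m=2$, Theorem~\ref{thm:main} gives regular curves of class $C^\sigma$
for all $\sigma<2$. We now describe what happens at the exponent $2$. A
\emph{loxodrome} is a M\"obius image of a logarithmic spiral. A regular
curve has \emph{bounded curvature} if its unit tangent is a Lipschitz
function of arc length. Growth of curvature at a vertex, as in (ii) below,
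is also known for the angle-based four-point scheme~\cite{ib}.

\begin{thm}
\label{thm:four}
Let $\gamma^\infty$ be the limit of an admissible curve $\gamma$ under
$\MM_2$.
\begin{enumerate}
\item In local coordinates the derivative $u$ of $\gamma^\infty$ is in the
 Zygmund class, that is,
 $|u(t+\tau)-2u(t)+u(t-\tau)|\le C|\tau|$ locally.
\item Let $n=2$ and $\gamma_i\ne\infty$, and put
 $q_j=\crr(\gamma_{j+1},\gamma_{j-1},\gamma_j,\gamma_{j+2})$. If
 $\arg q_{i-1}\ne\arg q_i$, then the circle through $\gamma_i$ and its two
 neighbors in $\gamma^k$ has curvature $\beta k+\landau(1)$, with
 $\beta>0$.
\item Let $n=2$. If $\gamma^\infty$ has bounded curvature on an open
 interval, then it is there locally an arc of a circle or of a loxodrome.
\end{enumerate}
\end{thm}

\begin{proof}
(i) It suffices to treat the curve $g=s+E$ from Step~3 above, with
$\sigma=\frac74$. Four consecutive samples of $g$ with step $h_k$ are, up to
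a similarity with ratio comparable to $1/h_k$, within $\landau(h_k^{3/4})$
of $(0,e,2e,3e)$. Their distortion is $\landau(h_k)$ by
Corollary~\ref{cor:decay}. Lemma~\ref{lem:linearize}(i) shows that their
third difference is $\landau(h_k(h_k+h_k^{3/2}))=\landau(h_k^2)$.

Now let $z^k$ be the samples of $E$, and expand $E$ by means of the
\emph{six}-point scheme, whose function $\phi$ is of class $C^{5/2}$:
\[
 E=\sum_{k\ge0}u_k,\qquad u_k=I_{h_k}\delta^k,\qquad
 \delta^0=z^0,\quad\delta^{k+1}=z^{k+1}-S_3z^k .
\]
The series converges because $E$ is Lipschitz. The entries of
$\delta^{k+1}$ are functionals of $z^{k+1}$ that vanish on quadratic
polynomials, so they are $\landau(h_k^2)$. Hence the second differences of
$u_k'$ with step $\tau>0$ are at most $C\min(h_k,\tau^{3/2}h_k^{-1/2})$.
Their sum is $\landau(\tau)$.

(ii) We use orientation preserving charts, so the edge from $\gamma_j$ to
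$\gamma_{j+1}$ has the complex number $w_j=1/\sqrt{q_j}$. By~\eqref{eq:g}
the numbers of the refined curve are
\begin{equation}
\label{eq:recursion}
 w'_{2j-1}=\sqrt{\frac{w_{j-1}}{1+w_{j-1}+w_j}},\qquad
 w'_{2j}=\sqrt{\frac{w_j}{1+w_{j-1}+w_j}} .
\end{equation}
Let $w_k^-$ and $w_k^+$ belong to the two edges of $\gamma^k$ that meet at
$\gamma_i$. Then~\eqref{eq:recursion} gives the exact relation
\[
 \log w_k^--\log w_k^+=2^{-k}\Lambda,\qquad\Lambda=\log w_{i-1}-\log w_i ,
\]
and $\IM\Lambda\ne0$ by assumption.

Translate $\gamma_i$ to $0$ and apply $z\mapsto1/z$. Let $a_k,c_k$ be the
images of the two neighbors and let $e_k=a_k-c_k$. By the definition of $f$,
\[
 a_{k+1}=a_k+w_k^-e_k,\qquad c_{k+1}=c_k-w_k^+e_k .
\]
Corollary~\ref{cor:decay} gives $w_k^\pm=\frac12+\landau(2^{-k})$. Hence
$e_k=2^kv\,(1+\landau(2^{-k}))$ for some $v\ne0$, and
$w_k^--w_k^+=2^{-k-1}\Lambda\,(1+\landau(2^{-k}))$. The midpoint of $a_k$
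and $c_k$ therefore moves by $\frac14\Lambda v+\landau(2^{-k})$ in each
step. So the line through $a_k$ and $c_k$ has distance
$\frac k4|v||\IM\Lambda|+\landau(1)$ from the origin. The curvature of the
circle is twice this distance.

(iii) On a curve of bounded curvature, circles through three nearby points
have bounded curvature. By (ii), applied to the refinements, the numbers
$w_j$ of each level have a common argument $\varphi$ inside the interval.
If $\varphi=0$ at some fine level, then locally the vertices lie on one
circle, and so do all later ones.

Otherwise, $\arg w'_{2j}=\arg w'_{2j+1}$ and~\eqref{eq:recursion} give
\[
 \arg(1+w_{j-1}+w_j)=\arg(1+w_j+w_{j+1}).
\]
Since $\arg(1+t\exp(i\varphi))$ is strictly monotone in $t>0$, this forces
$w_{j-1}=w_{j+1}$. The same argument on the next level gives
$w'_{2j-1}=w'_{2j+1}$, and by~\eqref{eq:recursion} it follows that
$w_{j-1}=w_j$. Write this constant as $1/(2\cosh\omega)$ with
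$|\IM\omega|<\frac\pi2$. The points $\exp(2\omega j)$ have the same
cross-ratios as the vertices, so the vertices are a M\"obius image of them.
For these points,
\[
 \crr\bigl(\exp2\omega,\,\exp(-2\omega),\,1,\,\exp\omega\bigr)
 =-2\cosh\omega ,
\]
which shows that $f$ inserts $\exp(2\omega(j+\frac12))$. By induction the
limit is locally a M\"obius image of $t\mapsto\exp(2\omega t)$.
\end{proof}

The hypothesis of (ii) holds, for example, if four consecutive vertices lie
on a circle and the fifth does not. By Lemma~\ref{lem:parallelogram}, no
other continuous symmetric M\"obius invariant four-point rule that halves
uniformly spaced data is available. Within this class of rules, six is
therefore the least number of points that gives continuous curvature.

\section{Geometric Properties}
\label{sec:geometric}

\begin{prop}
\label{prop:spheres}
If an admissible curve $\gamma$ lies on a circle, or on a sphere of any
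dimension, then so does its limit under $\MM_m$. For $\sigma<\alpha_m$ the
limit depends continuously on the vertices in the local $C^\sigma$
topology.
\end{prop}

\begin{proof}
The pole of a stencil lies on every circle or sphere containing the
stencil. Sending the pole to $\infty$ turns such a sphere into an affine
subspace, which the linear rules preserve.

The rule of $\MM_m$ is continuous, so each vertex of each refinement depends
continuously on $\gamma$. Apply Step~3 of the proof of
Theorem~\ref{thm:main} with an exponent $\sigma'\in(\sigma,\alpha_m)$. The
same $k$ and $M$ work for all nearby curves, whose limits are thus locally
bounded in $C^{\sigma'}$. The Arzel\`a--Ascoli theorem gives the claim.
\end{proof}

Next we return to the discrete invariants of~\cite{mv}, for $n=2$ or $n=3$.
The \emph{discrete curvature circle} of consecutive vertices $a,b,c,d$
passes through $f(d,a,b,c)$, $f(a,b,c,d)$ and $f(b,c,d,a)$. The
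\emph{discrete torsion} is
\[
 -\frac{9\,\la\IM\crr(a,b,c,d),N\ra}{2\kappa\,|b-c|^2}.
\]
Here the cross-ratio is quaternionic, and $\kappa$ and $N$ are the curvature
and the principal normal of that circle at $f(a,b,c,d)$. For samples of a
smooth curve with nonzero curvature, this expression converges to the
torsion~\cite[Sec.~5.3]{mv}, with the sign convention used there.

\begin{cor}
Let $\gamma^\infty$ be a limit curve of $\MM_m$ with
$\gamma^\infty(t)\ne\infty$, and consider the edges of $\gamma^k$ whose
parameter intervals contain $t$. If $m\ge3$, their discrete curvature
circles converge to the curvature circle of $\gamma^\infty$ at $t$. If
$m\ge4$, $n=3$ and the curvature at $t$ is nonzero, their discrete torsions
converge to the torsion of $\gamma^\infty$ at $t$.
\end{cor}

\begin{proof}
For $m\ge3$ the limit is regular and $C^2$. Both curvature circles are
M\"obius invariant. By~\eqref{eq:K} we can therefore assume that
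$\gamma^\infty$ has value $0$, derivative $e$ and second derivative $0$ at
$t$. With $h=2^{-k}$, the four vertices are then within $o(h)$ of
$(0,e,2e,3e)$, after a similarity of ratio comparable to $1/h$. Near this
quadruple the three points defining the circle are smooth functions of the
vertices, and at the quadruple they are distinct and collinear. So the
rescaled circle has curvature $o(h)$ and the original circle has curvature
$o(1)$. Hence the circles converge to the line $\R e$.

For $m\ge4$ the limit is $C^3$. In the original coordinates, replacing it by
its cubic Taylor polynomial at $t$ moves the four vertices by $o(h^3)$ and
changes their cross-ratio by $o(h^2)$. By the first part, $\kappa$ and $N$
have the same limits for both curves. The discrete torsions thus have the
same limit as for the polynomial, which is the torsion at $t$.
\end{proof}

The local theory extends to surfaces with regular combinatorics. We refine
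a net $\Z^2\to\Rn$ by applying $\MM_m$ first to all grid lines of one
direction and then to all lines, old and new, of the other. This scheme is
again M\"obius invariant and reproduces spheres.

\begin{cor}
Let $s\in C^{2m}(\R^2,\R^n)$ have bounded derivatives of orders
$1,\dots,2m$, and let the singular values of $Ds$ be bounded away from zero.
Let $\sigma\in(1,\alpha_m)$ be non-integer. For small $h$, the refinements of
the net $s(h\Z^2)$ converge to a $C^\sigma$ immersion $s+E$, where $E$
satisfies~\eqref{eq:approx}.
\end{cor}

\begin{proof}
We run the induction in the proof of Theorem~\ref{thm:approx} over
half-steps, interpolating the errors with $\phi(t_1)\phi(t_2)$.
Lemma~\ref{lem:wavelet} holds for this function with the same proof. On each
grid line the current vertices sample the restriction of $s$ plus the
restriction of the current interpolant. So Lemma~\ref{lem:detail} bounds
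the new coefficients as in~\eqref{eq:induction}, uniformly over all lines.
The limit is an immersion because $DE=\landau(h^{2m-1})$.
\end{proof}

We make no claim about coarse nets or about meshes with extraordinary
vertices.

\section{Explicit Schemes}
\label{sec:explicit}

For up to ten points the threshold $\eta$ can be replaced by an explicit
test, at the price of a discontinuous rule.

\begin{thm}
Let $m\in\{3,4,5\}$ and $n\ge2$. Insert the point $F^1$ if
$R\le\frac1{25}$, the point $F^1$ is defined, and both of its offsets have
distortion at most $\frac95R$. Otherwise insert $f$. This scheme is
symmetric and M\"obius invariant, and it satisfies the conclusions of
Theorems~\ref{thm:main} and~\ref{thm:approx}. In particular, the schemes with
$6$, $8$ and $10$ points refine every admissible curve to a regular curve of
class $C^2$, $C^3$ and $C^4$, respectively.
\end{thm}

\begin{proof}
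The test is symmetric and M\"obius invariant. The proof of
Theorem~\ref{thm:approx} needs only that $F^1$ is inserted whenever $R$ is
small enough. Step~3 in the proof of Theorem~\ref{thm:main} needs in addition
that the refinements are admissible and that $r_k\to0$. We verify these
properties.

Let $R$ be small and normalize the stencil to $x_j=je+y_j$ with
$y_j=\landau(R)$. Its third differences are at most $8R+\landau(R^2)$. By
Lemmas~\ref{lem:proximity} and~\ref{lem:linearize}(ii), the offset of $F^1$
at $x_0$ has distortion $2|L_my-q(\frac12)|+\landau(R^2)$. We have
$L_2y-q(\frac12)=-\frac1{16}\Delta^3y_{-1}$. For $l=2,3,4$, the sum
$\Delta^{2l}y_{-l}+\Delta^{2l}y_{1-l}$ in~\eqref{eq:bessel} is a combination
of third differences with coefficients, up to sign,
\[
 (1,0,-1),\qquad(1,-2,0,2,-1),\qquad(1,-4,5,0,-5,4,-1).
\]
So the distortion of the offset is at most
\[
 16R\Bigl(\frac1{16}+\frac{3\cdot2}{256}+\frac{5\cdot6}{2048}
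 +\frac{35\cdot20}{65536}\Bigr)+\landau(R^2)
 =\frac{1823}{1024}R+\landau(R^2).
\]
The same bound holds at $x_1$ by symmetry. Since
$\frac{1823}{1024}<\frac95$, the test is passed for small $R$.

For an arbitrary window with largest distortion $r_k$, every offset has
distortion at most $r_k$ or at most $\frac95\min(r_k,\frac1{25})$. For
$r\le\frac1{25}$ we have $\psi(\frac95r)\le\frac{1287}{1295}\,r$. By
Theorem~\ref{thm:contraction} the refinements are admissible and
\[
 r_{k+1}\le\max\Bigl(\psi(r_k),\ \frac{1287}{1295}\,r_k\Bigr).
\]
Hence $r_k\to0$.
\end{proof}

\end{document}
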